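\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mechanism}{Mechanism}
\newcommand{\sag}{\texttt{Steal-and-Gamble}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Steal-and-Gamble: Truthful Fair Shares for Arbitrary Entitlements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider randomized mechanisms without money for dividing indivisible goods among agents with additive valuations. A mechanism should be truthful in expectation, and \emph{every} allocation it can output should give each agent a constant fraction of her fair share. For equal entitlements, Ma, Tao and Wang (2026) recently achieved $1/6$ of the truncated proportional share (TPS), and hence of the maximin share. We obtain the first constant guarantee for agents with \emph{arbitrary entitlements}: each agent always receives $1/30$ of her TPS, and hence of her AnyPrice share. For equal entitlements, the same framework raises the guarantee from $1/6$ to $1/5$ and is ex-ante envy-free. Both mechanisms allocate all goods and run in polynomial time. Their assignment probabilities depend only on the agents' rankings, and we show that no such mechanism can guarantee more than $(3-\sqrt5)/2\approx0.382$ of the TPS.
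\end{abstract}

\section{Introduction}

People who divide a set of goods often have unequal claims to it. Partners own different parts of a firm, and a will may favor one heir over another. The usual model gives each agent $i$ a public \emph{entitlement} $b_i>0$, with $\sum_i b_i=1$. When the goods are indivisible, we cannot promise her a $b_i$ fraction of her total value, so weaker benchmarks are used. For equal entitlements the standard one is the maximin share (MMS)~\cite{Budish}, and for arbitrary entitlements it is the AnyPrice share (APS)~\cite{APS}. The truncated proportional share (TPS)~\cite{APS,BoBW} is at least as large as both. If valuations are known, a constant fraction of each of these shares can be guaranteed.

Private valuations make the task much harder. A deterministic truthful mechanism that divides $m$ goods between two agents guarantees at most $1/\lfloor m/2\rfloor$ of the MMS~\cite{ABCM}. Cohen, Eden, Eden and Vasilyan~\cite{PAS} bypass this barrier with predictions. Another route, proposed by Babaioff, Ezra and Feige~\cite{BoBW}, is to ask for truthfulness in expectation (TIE) while still demanding fairness in every outcome. For $n$ equally entitled agents, the guarantee of TIE mechanisms has risen from $1/n$~\cite{BT} to $\Theta(1/\log n)$~\cite{BFM}, and most recently to $1/6$~\cite{MTW}.

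All of these TIE mechanisms assume equal entitlements, and the obvious extensions fail. Splitting an agent into equally entitled copies can erase her claim: an agent with entitlement $1/2$ who values just two goods is owed one of them, whereas each of her copies is owed nothing. Weighting the known rules so that they remain proportional in expectation fails too, because under unequal entitlements that property is incompatible with a constant fraction of the TPS.\footnote{Take two goods and two agents with $b_1=1/(1+\epsilon)$, $v_1=(1,\epsilon)$ and $v_2=(1,0)$. Agent 1 has TPS $1$. Any guarantee above $\epsilon$ must always give her the first good, which leaves agent 2 with value zero. See~\cite{BF} for an impossibility of the same kind.} To our knowledge, no constant guarantee was known for TIE mechanisms in this setting. \textit{We show that truthfulness in expectation is compatible with a constant fraction of the TPS for every vector of entitlements.}

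\subsection{Our Results and Techniques}

\paragraph{\sag\ Framework.}
Our first phase resembles the \texttt{Plant-and-Steal} framework of~\cite{PAS}. That framework fixes tentative bundles without looking at the reports, and lets each agent steal from a bundle that her own report cannot affect. The thief thereby secures a top good, and the victim loses only a bounded number of goods. A prediction is used to arrange the bundles so that the thefts do little harm.

In Section~\ref{sec:framework} we use a similar stealing phase and no prediction. A random owner tentatively holds all goods, and at most two thieves steal fixed numbers of them. This lottery is truthful, though its outcomes are unfair. We then let the \emph{reported values} guide a rearrangement of the bundles. The rearrangement preserves the probability that each agent gets each good, so it cannot be manipulated.

The difficult agents are those whose expected bundle contains slightly less than one valuable good. We let them gamble over the right to steal. A winner steals enough to secure a valuable good, and a loser is compensated from the unstolen goods. The gamble changes \emph{who} steals, but not \emph{how many} goods are stolen, so everyone else keeps her guarantee. At most two bets remain undecided, and we settle them along alternating paths while removing at most one unit from the goods reserved for compensation.

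\paragraph{Equal Entitlements.}
In Section~\ref{sec:equal} we instantiate the framework with a single thief who steals $n$ goods. This gives an ex-ante envy-free TIE mechanism that guarantees $1/5$ of the TPS (Theorem~\ref{thm:equal}), improving the best known guarantee for every $n\ge12$. We also bound what is possible when assignment probabilities depend only on rankings.

\paragraph{Arbitrary Entitlements.}
Section~\ref{sec:general} proves our main result, a TIE mechanism that guarantees $1/30$ of the TPS for all entitlements (Theorem~\ref{thm:main}). Entitlements may span many scales, but we show that only the agents at one scale need to gamble. Larger agents can steal first, and smaller agents can be served from the unstolen goods. We do not claim that either constant is optimal. Table~\ref{tab} lists the bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Setting}&\textbf{Ex-post guarantee}&\textbf{Reference}\\\hline
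Equal entitlements&$1/n$ of the MMS&\cite{BT}\\
&$1/(H_{n-1}+2)$ of the TPS&\cite{BFM}\\
&$1/6$ of the TPS&\cite{MTW}\\
&$1/5$ of the TPS&Theorem~\ref{thm:equal}\\
&at most $9/10$ of the MMS&\cite{BFr}\\\hline
Equal, ranking-based probabilities&at most $(3-\sqrt5)/2$ of the TPS&Proposition~\ref{prop:upper}\\\hline
Arbitrary entitlements&$1/30$ of the TPS&Theorem~\ref{thm:main}\\\hline
\end{tabular}
\caption{Bounds for TIE mechanisms with a general number of agents. $H_k$ is the $k$th harmonic number.}
\label{tab}
\end{table}

\subsection{Related Works}

\paragraph{Truthfulness in expectation.}
We build most directly on Babaioff, Feige and Manaker Morag~\cite{BFM} and on Ma, Tao and Wang~\cite{MTW}. From~\cite{BFM}, who credit Aziz and Ye~\cite{AY}, we take the plan of mixing serial-quota mechanisms and then implementing the same assignment probabilities by a fairer lottery. The notion of deficiency and the completion of partial allocations also come from that work, which obtains $1/4$ if deficiencies are public.

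Our rule for equal entitlements is a slight variant of the rule of~\cite{MTW}. We also follow them in compensating an agent in inverse proportion to her probability of losing, and in bounding the total compensation by its mean plus its largest term. They draw an integral matching of all valuable goods and limit the resulting losses through constraints on popular goods. We instead keep the allocation fractional and randomize the weights of the thieves. This gives the better constant, and it protects agents with other entitlements. Upper bounds for general TIE mechanisms are due to Babaioff and Frosh~\cite{BFr}.

\paragraph{Arbitrary entitlements.}
Babaioff, Ezra and Feige~\cite{APS} introduced the APS and showed that $3/5$ of it can be guaranteed. Babaioff and Feige~\cite{BF} study shares that approximately dominate all feasible shares, and Hoefer, Schmalhofer and Varricchio~\cite{HSV} study fair lotteries with entitlements. These guarantees do not come with truthfulness.

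\paragraph{Rounding.}
Our last step is the standard rounding of~\cite{BCKM}, called faithful implementation in~\cite{BoBW}. Switching along alternating paths is familiar from dependent rounding~\cite{GKPS}. We use it to round one edge while controlling the load on the goods.

\section{Preliminaries}\label{sec:prelim}

There is a set $N$ of $n$ agents and a set $M$ of $m$ goods. Agent $i$ has a private nonnegative additive valuation $v_i$ and a public entitlement $b_i>0$, where $\sum_ib_i=1$. We write $\kappa_i=1/b_i$ and $b(S)=\sum_{i\in S}b_i$.

\begin{definition}[Truncated Proportional Share]
The TPS of agent $i$ is
\[
t_i=\max\Big\{t\ge0:\ \sum_{g\in M}\min\{v_i(g),t\}\ge\kappa_it\Big\}.
\]
\end{definition}

The TPS is at least the APS, which for equal entitlements is at least the MMS~\cite{APS,BoBW}. Our guarantees therefore hold for those shares as well.

\begin{definition}
A mechanism maps reported valuations to a lottery over partitions $(X_1,\dots,X_n)$ of $M$. It is \emph{TIE} if, for all reports of the others, reporting $v_i$ maximizes $\E[v_i(X_i)]$. It is \emph{$\alpha$-TPS} if, at every reported profile, every partition in its support has $v_i(X_i)\ge\alpha t_i$ for all $i$.
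\end{definition}

Each agent ranks the goods by reported value, with ties broken by index. Let $M_i^r$ be the set of her top $r$ goods. A \emph{fractional allocation} $y$ consists of bundles $y_i\in[0,1]^M$ whose \emph{load} $\ell(y)=\sum_iy_i$ is at most $\one$. Vector inequalities and minima are coordinatewise. We write $y_i(T)=\sum_{g\in T}y_{ig}$ and $|y_i|=y_i(M)$. The \emph{marginals} of a lottery are the probabilities $\Pr[g\in X_i]$.

Cut each bundle $y_i$, in the order of $i$'s ranking, into consecutive \emph{slots} of mass $1$, the last of which may be lighter. This turns $y$ into a fractional matching between slots and goods. The first $\lfloor y_i(M_i^r)\rfloor$ slots of $i$ are full and use only goods of $M_i^r$. Every fractional bipartite matching is the mean of a random matching, which must always match the full slots. This gives the following known fact.

\begin{lemma}[\cite{BCKM}]\label{lem:round}
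For every fractional allocation $y$, there is a lottery over disjoint bundles with marginals $y$ in which $|X_i\cap M_i^r|\ge\lfloor y_i(M_i^r)\rfloor$ always holds for all $i$ and $r$.
\end{lemma}

Fix a target $\alpha\in(0,1)$. A good is \emph{large} for $i$ if $v_i(g)\ge\alpha t_i$, and $k_i$ denotes her number of large goods. A fractional bundle $y_i$ is \emph{safe} if every set $X$ with $|X\cap M_i^r|\ge\lfloor y_i(M_i^r)\rfloor$ for all $r$ satisfies $v_i(X)\ge\alpha t_i$. We use two tests, proved in Appendix~\ref{app}.

\begin{lemma}[Safety Lemma]\label{lem:safe}
The bundle $y_i$ is safe if one of the following holds.
\begin{enumerate}
\item[(a)] It has mass at least $1$ on goods that are large for $i$.
\item[(b)] There are reals $\lambda>0$ and $h\ge k_i$ such that $\lfloor y_i(M_i^r)\rfloor\ge\lambda(r-h)$ for all $r\le m$, and
\[
\kappa_i-k_i\ \ge\ \alpha\,(h-k_i+1/\lambda).
\]
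\end{enumerate}
\end{lemma}

\section{\sag\ Framework}\label{sec:framework}

We first describe a truthful lottery, which fixes the marginals. We then implement these marginals fairly.

\subsection{The Stealing Phase}

\begin{definition}[Design]
A \emph{design} consists of a nonempty \emph{core} $C\subseteq N$ of size $\nu$, an integer \emph{depth} $K\ge1$, and a finite probability distribution $w$ over templates. All of these depend only on the entitlements. A \emph{template} $\sigma$ specifies:
\begin{itemize}
\item a \emph{first thief} in $N\setminus C$ with an integer quota $u_\sigma$, or no first thief, in which case $u_\sigma=0$;
\item an integer \emph{core quota} $q_\sigma\ge0$ with $u_\sigma+q_\sigma\le K$;
\item an \emph{owner}, which is either an agent of $N\setminus C$ other than the first thief, or the \emph{pool}.
\end{itemize}
To \emph{run $\sigma$ with $j\in C$}, tentatively give all goods to the owner. The first thief steals her top $u_\sigma$ goods, and then $j$ steals her top $q_\sigma$ remaining goods.
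\end{definition}

We assume $m\ge K$, adding worthless goods that everyone ranks last if necessary. This changes no TPS.

Fix $j\in C$ and run a template drawn from $w$ with $j$. Let $P^j$ be the expected bundle of $j$, let $R^j$ be that of the pool, and let $Z_i^j$ be that of agent $i\notin C$. Then
\begin{equation}\label{eq:partition}
P^j+R^j+\sum_{i\notin C}Z_i^j=\one .
\end{equation}
The \emph{base lottery} independently draws $\sigma\sim w$ and uniform $j,j'\in C$. It runs $\sigma$ with $j$ and hands the pool's goods to $j'$. Its marginals are
\begin{equation}\label{eq:x}
x_i=\frac1\nu P^i+\frac1{\nu^2}\sum_{j\in C}R^j\quad(i\in C),
\qquad
x_i=\frac1\nu\sum_{j\in C}Z_i^j\quad(i\notin C).
\end{equation}

\begin{definition}[Sound Design]
A design is \emph{$\alpha$-sound} if the following hold for some even integer $c\ge2$.
\begin{enumerate}
\item[(D1)] $\sum_\sigma w_\sigma q_\sigma\ge\nu$.
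\item[(D2)] The templates owned by the pool have total weight at least $2/c$.
\item[(D3)] $\kappa_i-K+d\ge\alpha\big((2c+1)d+c/2-1\big)$ for every $i\in C$ and integer $d\ge1$.
\item[(D4)] At every profile and for every $i\notin C$, every convex combination of the bundles $(Z_i^j)_{j\in C}$ is safe.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:framework}
Every $\alpha$-sound design yields a mechanism with marginals~\eqref{eq:x} that is TIE and $\alpha$-TPS. For rational input, its lottery can be computed in time polynomial in the size of the input and the design.
\end{theorem}

The proof uses the stealing phase through the following bounds.

\begin{observation}\label{obs}
In a sound design, for every $j\in C$, every integer $0\le d\le K$ and every $T\subseteq M$,
\[
P^j(M_j^{K-d})\ge\nu-d
\qquad\text{and}\qquad
R^j(T)\ge\tfrac2c\,(|T|-K).
\]
\end{observation}
\begin{proof}
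At least $K-d-u_\sigma\ge q_\sigma-d$ goods of $M_j^{K-d}$ survive the first theft, so $j$ steals at least $q_\sigma-d$ of them. Averaging and applying (D1) gives the first bound. At most $K$ goods are stolen in any template, so (D2) gives the second.
\end{proof}

\subsection{Settling a Single Agent}

Suppose that an agent holds less than one unit in total. The next lemma gives her either a full unit or nothing, and barely changes the load.

\begin{lemma}[Settling Lemma]\label{lem:settle}
Let $y$ be a fractional allocation and let $0<|y_a|<1$. There is a random fractional allocation $y'$, taking two values, with $\E[y']=y$ and the following properties.
\begin{enumerate}
\item[(i)] $|y'_a|\in\{0,1\}$.
\item[(ii)] $y'_i(M_i^r)\ge\lfloor y_i(M_i^r)\rfloor$ for all $i$ and $r$, and $|y'_i|\le1$ whenever $|y_i|\le1$.
\item[(iii)] $\sum_{g}\max\{0,\ell_g(y')-\ell_g(y)\}\le1$.
\end{enumerate}
In addition, we may require either one of the following.
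\begin{enumerate}
\item[(A)] If $y'_a=0$, then $\ell(y')\le\ell(y)$.
\item[(B)] If $y'_a=0$, then $|y'_{a'}|=1$. Here $a'\ne a$ is a given agent with $1-|y_a|\le|y_{a'}|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the fractional matching between the slots of $y$ and the goods. Add an auxiliary good $\circ$, joined to the only slot of $a$ by an edge $e$ of weight $p=1-|y_a|$. For (B), also join $\circ$ to the only slot of $a'$ with weight $1-|y_{a'}|$. The result is a fractional matching $\mu$.

Write $\mu$ as the mean of a random matching. Independently draw $J_1$ from this distribution conditioned on containing $e$, and $J_0$ conditioned on avoiding $e$. Let $\Gamma$ be the component of $J_0\triangle J_1$ containing $e$, which is an alternating path or cycle. Then $J_1'=J_0\triangle\Gamma$ is a matching that contains $e$, and $J_0'=J_1\triangle\Gamma$ is a matching that avoids it. Identifying matchings with their indicator vectors, put
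\[
\delta=\E[J_1'-J_0]=\E[J_1-J_0'].
\]
Since $\mu=p\,\E[J_1]+(1-p)\E[J_0]$, both of
\begin{align*}
\mu^1&=\mu+(1-p)\delta=p\,\E[J_1]+(1-p)\E[J_1'],\\
\mu^0&=\mu-p\,\delta=p\,\E[J_0']+(1-p)\E[J_0]
\end{align*}
are fractional matchings, with $\mu^1_e=1$ and $\mu^0_e=0$. Choose $\mu^1$ with probability $p$ and $\mu^0$ otherwise. Obtain $y'$ by deleting $\circ$ and merging the slots of each agent.

The mean of the chosen matching is $\mu$. Hence $\E[y']=y$, edges of weight zero keep weight zero, and slots that are full in $\mu$ remain full. This proves (i) and (ii), and shows that $y'_a=0$ exactly when $\mu^1$ is chosen.

Switching along $\Gamma$ changes degrees only at the ends of a path. If both ends are goods, the path has even length, so one end gains a unit and the other loses one. Thus at most one good gains and at most one good loses. After averaging, the positive and negative parts of the change that $\delta$ makes to the goods' degrees each sum to at most $1$. This proves (iii).

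In case (A), $e$ is the only edge at $\circ$. So $\circ$ is always the good that gains, and no real good has a larger degree in $\mu^1$ than in $\mu$. In case (B), $e$ uses all of $\circ$ in $\mu^1$, so the full slot of $a'$ consists of real goods.
\end{proof}

We call the replacement of $y$ by $y'$ \emph{settling $a$}. It never enlarges the support of a bundle, and by (ii) it keeps safe bundles safe.

\subsection{The Mechanism}

The \emph{deficiency} of a core agent $i$ is $d_i=\max\{0,K-k_i\}$. She is \emph{rich} if $d_i=0$, a \emph{gambler} if $1\le d_i\le\nu/2$, and \emph{poor} if $d_i>\nu/2$. Let $G$ be the set of gamblers. An agent who is compensated receives a fraction $\varphi_i$ of the pool, where
\[
\varphi_i=\frac1{2d_i}\ \text{ for a gambler},\qquad \varphi_i=\frac1{4d_i}\ \text{ for a poor agent}.
\]
Gambler $i$ will lose with probability $\bar\xi_i=d_i/\nu$. The vector $\bar\xi$ lies in the polytope
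\[
Q=\Big\{\xi\in[0,1]^G:\ \sum_{i\in G}\frac{1-\xi_i}{\nu-d_i}=\frac{|G|}\nu,\quad\sum_{i\in G}\frac{\xi_i}{d_i}=\frac{|G|}\nu\Big\}.
\]
The first equation conserves the total weight of the thieves, and the second conserves the demand for compensation. As there are only two equations, every vertex of $Q$ has at most two fractional coordinates.

\begin{mechanism}[\sag]\label{mech}\leavevmode
\begin{enumerate}
\item \textit{Steal.} Compute $P^j$, $R^j$, $Z_i^j$ and $x$ from the reports.

\item \textit{Gamble.} Draw a vertex $\xi$ of $Q$ so that $\E[\xi]=\bar\xi$. Put $\omega_j=(1-\xi_j)/(\nu-d_j)$ for $j\in G$, and $\omega_j=1/\nu$ for $j\in C\setminus G$. Set
\[
R=\sum_{j\in C}\omega_jR^j,\qquad y_i=\sum_{j\in C}\omega_jZ_i^j\ \ (i\notin C),\qquad y_i=\omega_iP^i\ \ (i\in C\setminus G).
\]
For $i\in G$, let $y_i$ be the restriction of $P^i$ to her large goods, scaled to mass $1-\xi_i$.

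\item \textit{First settlement.} If $\xi$ has two fractional coordinates $a$ and $a'$, settle $a$. Use (B) if $\xi_a+\xi_{a'}\le1$, and (A) otherwise. Whether or not a settlement took place, now put
\[
\xi'_i=1-|y_i|\ \ (i\in G),\qquad R'=\min\{R,\ \one-\ell(y)\}.
\]

\item \textit{Compensation.} Add $\varphi_iR'$ to $y_i$ for every poor agent and every gambler with $\xi'_i=1$.

\item \textit{Second settlement.} If a gambler $i$ has $0<\xi'_i<1$, settle her using (A). If her bundle becomes empty, give her $\varphi_iR'$.

\item \textit{Rounding and completion.} Round $y$ by Lemma~\ref{lem:round}. Let $\hat x$ be the marginals of the resulting bundles, taken over all random choices so far. Give each unallocated good $g$ to agent $i$ with probability $(x_{ig}-\hat x_{ig})/(1-\sum_j\hat x_{jg})$.
\end{enumerate}
\end{mechanism}

If $\xi_i\in\{0,1\}$, then $\xi'_i=\xi_i$ by Lemma~\ref{lem:settle}. Hence at most one gambler qualifies in Step~5.

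\subsection{Proof of Theorem~\ref{thm:framework}}

We prove feasibility, truthfulness and fairness in turn.

\begin{lemma}[Feasibility]\label{lem:feasible}
After each of Steps 2--5, $y$ is a fractional allocation. Moreover,
\begin{equation}\label{eq:pool}
R'(T)\ge\tfrac2c\,\big(|T|-K-c/2\big)\qquad\text{for every }T\subseteq M.
\end{equation}
\end{lemma}
\begin{proof}
The first equation of $Q$ gives $\sum_{j\in C}\omega_j=1$. For a gambler $i$, Observation~\ref{obs} shows that $P^i$ has mass at least $\nu-d_i>0$ on her large goods, so $y_i\le\omega_iP^i$ in Step~2. By~\eqref{eq:partition}, we have $\ell(y)+R\le\one$ after that step. Observation~\ref{obs} also gives $R(T)\ge\frac2c(|T|-K)$. By Lemma~\ref{lem:settle}(iii), $R'$ is obtained from $R$ by removing total mass at most $1$. This proves~\eqref{eq:pool}.

Let $L=\{i\in G:\xi'_i>0\}$ be the set of gamblers who may need compensation. We claim that
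\begin{equation}\label{eq:losers}
\sum_{i\in L}\frac1{d_i}\ \le\ \sum_{i\in G}\frac{\xi_i}{d_i}+\sum_{i\in L}(1-\xi_i)\ \le\ \frac{|G|}\nu+1.
\end{equation}
The first inequality holds because $d_i\ge1$. For the second, every $i\in L$ has $\xi_i>0$, so only fractional coordinates of $\xi$ contribute to $\sum_{i\in L}(1-\xi_i)$. If $L$ contains at most one of them, the sum is at most $1$. If it contains both $a$ and $a'$, then (B) was not used, so $\xi_a+\xi_{a'}>1$ and the sum is again at most $1$.

Every poor agent has $\varphi_i<1/(2\nu)$. By~\eqref{eq:losers}, the fractions $\varphi_i$ of the agents in $L$ and of the poor agents sum to at most
\[
\frac{|G|}{2\nu}+\frac12+\frac{\nu-|G|}{2\nu}=1.
\]
Since $R'\le\one-\ell(y)$ after Step~3, Step~4 is feasible, and it leaves $\varphi_iR'$ unallocated for the gambler $i$ of Step~5. By (A), this amount is still available if her bundle becomes empty.
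\end{proof}

\begin{lemma}[Truthfulness]\label{lem:truth}
At every reported profile, Step~6 is well defined and the output has marginals $x$. Consequently, the mechanism is TIE.
\end{lemma}
\begin{proof}
We first show that $\hat x\le x$. Since $\E[\xi_j]=d_j/\nu$ for gamblers, we have $\E[\omega_j]=1/\nu$ for every $j\in C$. After Step~2, the expected bundle of an agent $i\notin C$ is therefore $x_i$, and that of a core agent $i$ is at most $P^i/\nu$. Settling and rounding preserve expectations, so it remains to bound the expected compensation.

Gamblers have $d_j\le\nu/2$, so $\omega_j\le2/\nu$ for all $j\in C$. Thus, in every outcome,
\[
R'\le\frac2\nu\sum_{j\in C}R^j.
\]
A gambler $i$ is compensated with probability $\E[\xi'_i]=\E[\xi_i]=d_i/\nu$, and her fraction is $1/(2d_i)$. A poor agent is always compensated, with a fraction below $1/(2\nu)$. In both cases the expected compensation is at most $\nu^{-2}\sum_jR^j$. Comparing with~\eqref{eq:x} gives $\hat x\le x$.

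As $\sum_ix_{ig}=1$, the numbers in Step~6 form a probability distribution whenever $g$ can be unallocated. That event has probability $1-\sum_j\hat x_{jg}$, so the final marginals are exactly $x$.

By additivity, every report gives an agent the same expected value as in the base lottery. Fix the random choices of that lottery. A thief takes a fixed number of goods from a set that does not depend on her report, so reporting truthfully is optimal for her. An agent who only receives the unstolen goods cannot affect them. An agent has both roles only if the pool is the owner and $j=j'$, and then she receives everything that the first thief leaves, whatever she reports.
\end{proof}

\begin{lemma}[Fairness]\label{lem:fair}
After Step~5, every bundle is safe.
\end{lemma}
\begin{proof}
Agents outside the core are safe after Step~2 by (D4). A rich agent has $y_i(M_i^K)\ge1$ by Observation~\ref{obs}, so she is safe by Lemma~\ref{lem:safe}(a). The same test applies to a gambler who is not compensated, as she ends with a full unit of large goods. Since settling preserves safety, it suffices to check each remaining agent at the moment she is compensated.

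Write $d=d_i=K-k_i$. We use the inequality $\lfloor s/z\rfloor\ge(s-z+1)/z$, valid for integers $s$ and $z\ge1$.

For a compensated gambler,~\eqref{eq:pool} gives $y_i(M_i^r)\ge(r-K-c/2)/(cd)$. Hence $\lfloor y_i(M_i^r)\rfloor\ge\lambda(r-h)$ with
\[
\lambda=\frac1{cd},\qquad h=K+c/2+cd-1.
\]
A poor agent has $y_i(M_i^K)\ge1$ after Step~2, and Step~3 preserves this. After compensation, she has $y_i(M_i^r)\ge1+(r-K-c/2)/(2cd)$ for $r\ge K$. Hence $\lfloor y_i(M_i^r)\rfloor\ge\lambda(r-h)$ with
\[
\lambda=\frac1{2cd},\qquad h=K+c/2-1,
\]
and this bound is trivial for $r<K$.

In both cases $h\ge k_i$ and $h-k_i+1/\lambda=(2c+1)d+c/2-1$. Since $\kappa_i-k_i=\kappa_i-K+d$, condition (D3) is exactly what Lemma~\ref{lem:safe}(b) requires.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:framework}]
By Lemmas~\ref{lem:feasible} and~\ref{lem:truth}, Mechanism~\ref{mech} is well defined, has marginals $x$, and is TIE. By Lemma~\ref{lem:fair}, rounding gives each agent value at least $\alpha t_i$, and completion only adds goods. The running time is verified in Appendix~\ref{app}.
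\end{proof}

\section{Equal Entitlements}\label{sec:equal}

In this section $\kappa_i=n$ for every agent.

\subsection{A $1/5$-TPS Mechanism}

\begin{theorem}\label{thm:equal}
For equal entitlements, there is a polynomial-time mechanism that is TIE and $1/5$-TPS. It is also ex-ante envy-free, that is, $\E[v_i(X_i)]\ge\E[v_i(X_j)]$ for all $i$ and $j$.
\end{theorem}
\begin{proof}
Take $C=N$ and $K=n$. Use a single template, owned by the pool, with no first thief and core quota $n$. Let $c=2$ and $\alpha=1/5$. Conditions (D1) and (D2) hold with equality, (D3) reads $d\ge5\alpha d$, and (D4) is vacuous. So Theorem~\ref{thm:framework} applies. By~\eqref{eq:x},
\[
\E[v_i(X_i)]-\E[v_i(X_j)]=\frac{v_i(M_i^n)-v_i(M_j^n)}n\ge0.\qedhere
\]
\end{proof}

\subsection{A Limit for Ranking-Based Marginals}

Our marginals, like those of the logarithmic mechanism of~\cite{BFM} and the mechanism of~\cite{MTW}, depend only on the rankings. Such mechanisms cannot reach the factor $1/2$ that is attainable without incentives~\cite{BoBW}.

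\begin{proposition}\label{prop:upper}
If for every $n$ there is an $\alpha$-TPS mechanism whose marginals depend only on the rankings, then $\alpha\le(3-\sqrt5)/2$.
\end{proposition}
\begin{proof}
Let $m=\lfloor n/\alpha\rfloor+1$ and $s=m-n+1$, and let everyone rank the goods by index. Some agent $i$ receives fewer than one of the first $n-1$ goods in expectation. Let her value each of these at $s$ and each other good at $1$, so that $t_i=s$. Let every other agent value every good at $1$, so that her TPS is $m/n>1/\alpha$.

With positive probability $i$ gets none of the first $n-1$ goods. She then needs at least $\alpha s$ goods, and everyone else needs two. Thus $m\ge2(n-1)+\alpha(m-n+1)$. Dividing by $n$ and letting $n$ grow gives $(1-\alpha)/\alpha\ge2-\alpha$. For $\alpha\in(0,1)$, this is the claimed bound.
\end{proof}

\section{Mechanisms for Arbitrary Entitlements}\label{sec:general}

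\begin{theorem}\label{thm:main}
For every number of agents and every vector of entitlements, there is a mechanism that is TIE and $1/30$-TPS. For rational input it runs in polynomial time.
\end{theorem}

\subsection{An Overview}

We choose the depth $K$ near a weighted quantile of the numbers $\kappa_i$, and divide the agents into three groups.

\paragraph{Big agents.} These have $\kappa_i$ below $K$ and total entitlement at most $3/5$. There is thus room for each of them to act as first thief and secure a unit among roughly her top $2\kappa_i/3$ goods. If those goods are not all large, much of her value lies in the other goods, and owning a small fraction of them is enough.

\paragraph{Core agents.} These come next in order of entitlement. We admit as many as the first $K$ ranks can accommodate after the big agents are served.

\paragraph{Small agents.} The remaining agents never steal. Small agent $i$ needs slightly more than a $1/(\kappa_i-K)$ fraction of the unstolen goods. The main point is that these fractions have a bounded sum, however the entitlements are spread.

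\subsection{Implementation Details}

Let $K$ be the smallest positive integer with $b(\{i:\kappa_i<K+\frac12\})>\frac35$. Define
\[
B=\{i:\kappa_i<K-\tfrac12\},\qquad C_0=\{i:K-\tfrac12\le\kappa_i<K+\tfrac12\},\qquad F=\{i:\kappa_i\ge K+\tfrac12\}.
\]
The choice of $K$ gives $b(B)\le3/5$, $C_0\ne\emptyset$, and $W:=b(F)<2/5$. Some agent outside $B$ has entitlement at least $2/(5n)$, so $K\le3n$. Put
\[
\gamma=K-\sum_{i\in B}\lfloor b_iK\rfloor-|C_0|.
\]
Every $i\in C_0$ has $b_i(K+\frac12)>1$, and therefore
\begin{equation}\label{eq:gamma}
\gamma\ \ge\ K-(1-W)(K+\tfrac12)\ =\ W(K+\tfrac12)-\tfrac12 .
\end{equation}
Being an integer, $\gamma$ is nonnegative. The core $C$ consists of $C_0$ and the $\min\{\gamma,|F|\}$ agents of $F$ with the largest entitlements, with ties broken by index. The big agents are those in $B$, and the small agents are those in $S=F\setminus C$.

\begin{lemma}\label{lem:small}
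$\sum_{i\in S}1/(\kappa_i-K)\le4/7$.
\end{lemma}
\begin{proof}
Assume $S\ne\emptyset$. Let $\kappa=\min_{i\in S}\kappa_i$ and $z=W\kappa-\gamma$. Each of the $\gamma$ agents in $F\cap C$ has entitlement at least $1/\kappa$, so $1\le\kappa\,b(S)\le z$. As $s/(s-K)$ decreases for $s>K$,
\[
\sum_{i\in S}\frac1{\kappa_i-K}=\sum_{i\in S}b_i\,\frac{\kappa_i}{\kappa_i-K}\le\frac{\kappa\,b(S)}{\kappa-K}\le\frac z{\kappa-K}.
\]
Using~\eqref{eq:gamma}, then $W<2/5$, and then $z\ge1$, we obtain
\[
\kappa-K=\frac{z+\gamma}W-K\ \ge\ \frac{z-\frac12}W+\frac12\ \ge\ \frac{5z}2-\frac34\ \ge\ \frac{7z}4.\qedhere
\]
\end{proof}

Define
\[
u_i=\lceil2\kappa_i/3\rceil,\quad D_i=\min\{K,\lfloor2\kappa_i\rfloor\}\quad(i\in B),
\qquad
\lambda_i=\frac{31}{30(\kappa_i-K)}\quad(i\in S).
\]
For $i\in B$ we have $1\le\kappa_i<K$, so $u_i\le\lceil\kappa_i\rceil\le D_i$. The design has two kinds of templates.
\begin{enumerate}
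\item For each $i\in B$, there is a template of weight $b_i/8$ with owner $i$, no first thief, and core quota $D_i$.
\item The other templates have total weight $\tau=1-b(B)/8\ge37/40$. Among them, the first thief and the owner are chosen independently.
\begin{itemize}
\item The first thief is $i\in B$, with quota $u_i$, with probability $1/(\tau u_i)$. With the remaining probability there is none.
\item The owner is $i\in S$ with probability $\lambda_i/\tau$. With the remaining probability it is the pool.
\end{itemize}
The core quota is $q_\sigma=K-u_\sigma$.
\end{enumerate}
These are valid probabilities. Indeed, $\sum_{i\in B}1/u_i\le\frac32b(B)\le\frac9{10}<\tau$, and by Lemma~\ref{lem:small} the weight left for the pool is
\begin{equation}\label{eq:poolweight}
\tau-\sum_{i\in S}\lambda_i\ \ge\ \frac{37}{40}-\frac{31}{30}\cdot\frac47\ =\ \frac{281}{840}\ >\ \frac13 .
\end{equation}
No template has the same agent as first thief and as owner, so this is a design.

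\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\alpha=1/30$ and $c=6$. We begin with the conditions on the core.

\begin{lemma}\label{lem:core}
The design satisfies (D1), (D2) and (D3).
\end{lemma}
\begin{proof}
Big agent $i$ is the first thief in templates of total weight $1/u_i$, so
\[
\sum_\sigma w_\sigma q_\sigma=\sum_{i\in B}\frac{b_i}8D_i+\tau K-|B|=K-\sum_{i\in B}\Big(1+\frac{b_i}8(K-D_i)\Big).
\]
We claim that the $i$th term of the last sum is at most $\lfloor b_iK\rfloor$. Note that $b_iK>1$. If $b_iK\le2$, then $D_i=K$ and the term equals $1$. Otherwise $\lfloor b_iK\rfloor\ge2$, which implies $\lfloor b_iK\rfloor-1\ge b_iK/3$, and the claim again holds. Hence $\sum_\sigma w_\sigma q_\sigma\ge|C_0|+\gamma\ge\nu$, which is (D1).

Condition (D2) is~\eqref{eq:poolweight}. Finally, every core agent has $\kappa_i\ge K-\frac12$, so for $d\ge1$,
\[
\kappa_i-K+d\ \ge\ d-\frac12\ \ge\ \frac{13d+2}{30}.
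\]
This is (D3).
\end{proof}

\begin{lemma}\label{lem:outside}
The design satisfies (D4).
\end{lemma}
\begin{proof}
Let $y_i$ be a convex combination of the bundles $Z_i^j$. The lower bounds on mass below hold whichever core agent $j$ steals, so they hold for $y_i$.

First let $i\in B$. As first thief she obtains mass $1$ on $M_i^{u_i}$. If $k_i\ge u_i$, she is safe by Lemma~\ref{lem:safe}(a). Otherwise $k_i<2\kappa_i/3$ and $k_i<D_i$. As owner she obtains further mass at least $\frac{b_i}8(r-D_i)$ on $M_i^r$. Since $u_i\le D_i$, the two parts together give
\[
\lfloor y_i(M_i^r)\rfloor\ge\frac{b_i}8(r-D_i)
\]
for $r\ge D_i$, and this is trivial for smaller $r$. Lemma~\ref{lem:safe}(b) applies with $\lambda=b_i/8$ and $h=D_i\le2\kappa_i$, because
\[
(1-\alpha)k_i+\alpha\Big(h+\frac1\lambda\Big)\ \le\ \Big(\frac{29}{30}\cdot\frac23+\frac{2+8}{30}\Big)\kappa_i\ =\ \frac{44}{45}\,\kappa_i\ \le\ \kappa_i .
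\]

Now let $i\in S$. At most $K$ goods are stolen from her in any template, so $y_i(M_i^r)\ge\lambda_i(r-K)$. Put $h=K+1/\lambda_i$. If $k_i\ge h$, she is safe by Lemma~\ref{lem:safe}(a). Otherwise we use $\lfloor y_i(M_i^r)\rfloor\ge\lambda_i(r-h)$. The definition of $\lambda_i$ gives $\kappa_i-h=\alpha/\lambda_i$, and hence
\[
\kappa_i-k_i=(h-k_i)+\frac\alpha{\lambda_i}\ \ge\ \alpha\Big(h-k_i+\frac1{\lambda_i}\Big).
\]
She is safe by Lemma~\ref{lem:safe}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:core} and~\ref{lem:outside} show that the design is $1/30$-sound. It has depth at most $3n$ and $O(n^2)$ templates, whose weights are computable in polynomial time. Now apply Theorem~\ref{thm:framework}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABCM} G.~Amanatidis, G.~Birmpas, G.~Christodoulou and E.~Markakis. Truthful allocation mechanisms without payments: Characterization and implications on fairness. EC 2017.
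\bibitem{AY} H.~Aziz and C.~Ye. Cake cutting algorithms for piecewise constant and piecewise uniform valuations. WINE 2014.
\bibitem{APS} M.~Babaioff, T.~Ezra and U.~Feige. Fair-share allocations for agents with arbitrary entitlements. EC 2021. arXiv:2103.04304.
\bibitem{BoBW} M.~Babaioff, T.~Ezra and U.~Feige. Best-of-both-worlds fair-share allocations. WINE 2022. arXiv:2102.04909.
\bibitem{BF} M.~Babaioff and U.~Feige. Share-based fairness for arbitrary entitlements. arXiv:2405.14575, 2024.
\bibitem{BFM} M.~Babaioff, U.~Feige and N.~Manaker Morag. Truthful-in-expectation mechanisms for MMS approximation. FOCS 2026. arXiv:2604.27211.
\bibitem{BFr} M.~Babaioff and G.~Frosh. On the limitations of truthful maximin share approximation. arXiv:2611.41740, 2026.
\bibitem{BT} X.~Bu and B.~Tao. Truthful and almost envy-free mechanism of allocating indivisible goods: The power of randomness. FOCS 2025. arXiv:2407.13634.
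\bibitem{Budish} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy} 119(6), 2011.
\bibitem{BCKM} E.~Budish, Y.-K.~Che, F.~Kojima and P.~Milgrom. Designing random allocation mechanisms: Theory and applications. \emph{American Economic Review} 103(2), 2013.
\bibitem{PAS} I.~R.~Cohen, A.~Eden, T.~Eden and A.~Vasilyan. Plant-and-Steal: Truthful fair allocations via predictions. arXiv:2406.07024, 2024.
\bibitem{GKPS} R.~Gandhi, S.~Khuller, S.~Parthasarathy and A.~Srinivasan. Dependent rounding and its applications to approximation algorithms. \emph{Journal of the ACM} 53(3), 2006.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HSV} M.~Hoefer, M.~Schmalhofer and G.~Varricchio. Best of both worlds: Agents with entitlements. arXiv:2209.03908, 2022.
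\bibitem{MTW} M.~Ma, B.~Tao and F.~Wang. Truthful-in-expectation mechanism with constant maximin-share guarantee. arXiv:2609.35670, 2026.
\end{thebibliography}

\appendix
\section{Deferred Proofs from Sections~\ref{sec:prelim} and~\ref{sec:framework}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
Let $X$ satisfy $|X\cap M_i^r|\ge\lfloor y_i(M_i^r)\rfloor$ for all $r$. The large goods are exactly those of $M_i^{k_i}$, so in case (a) the set $X$ contains one.

Consider case (b). There is nothing to prove if $t_i=0$, so scale the values to make $t_i=1$. Let $v^r$ be the value of $i$'s $r$th good, with $v^r=0$ for $r>m$. Summation by parts gives
\[
v_i(X)=\sum_{r=1}^m(v^r-v^{r+1})\,|X\cap M_i^r|
\ \ge\ \lambda\sum_{r=1}^m(v^r-v^{r+1})\max\{0,r-h\}
=\lambda\int_h^\infty v^{\lceil s\rceil}\,ds.
\]
By the definition of the TPS, $\sum_r\min\{v^r,1\}\ge\kappa_i$, and so $\int_{k_i}^\infty v^{\lceil s\rceil}ds\ge\kappa_i-k_i$. The integrand is below $\alpha$ for $s>k_i$. Therefore
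\[
v_i(X)\ \ge\ \lambda\big(\kappa_i-k_i-\alpha(h-k_i)\big)\ \ge\ \alpha.\qedhere
\]
\end{proof}

\paragraph{Running time of Mechanism~\ref{mech}.}
Each $t_i$ is the largest root of a piecewise linear function with at most $m+1$ pieces. The vectors of Step~1 are found by running every template with every core agent.

A rational point of an explicitly described rational polytope of dimension $s$ can be written, in polynomial time, as a convex combination of at most $s+1$ vertices~\cite{GLS}. Applied to $Q$, this lists the outcomes of Step~2. Applied to the bipartite matching polytope, it gives the distributions in Lemmas~\ref{lem:round} and~\ref{lem:settle}, and $\delta$ is then a sum over polynomially many pairs of matchings. Each settlement has two outcomes, so Steps 2--5 have at most $4(n+1)$ outcomes in total. We can thus compute $\hat x$ exactly.

The completion needs no independence between goods. For each rounded outcome, all its choices can be made from one uniform number in $[0,1]$, which creates at most $nm$ cases. Hence the whole lottery can be listed in polynomial time.

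\end{document}
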